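\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Nb}{N_{[\,]}}

\title{Asymptotically Minimal Bracketing Covers\\ from a Single Tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $i,j\in\N$, cut the unit square with upper right corner $(i,j)$ into $j$ equal columns and $i$ equal rows. We show that rescaled parts of this one tiling are $\delta$-bracketing covers for anchored rectangles, of cardinality $\delta^{-2}+O(\delta^{-3/2})$. This reduces Gnewuch's construction of asymptotically minimal covers in the plane to a one-line inequality and the sum $1+2+\dots+m$.

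The same rule works in every dimension $d$ and reproves Suzuki's theorem that the bracketing number is asymptotic to $\delta^{-d}$. Our covers are an exact form of Suzuki's local grids, in which no subdivision number is rounded, the boundary needs no separate treatment, and no parameter is left to optimize.
\end{abstract}

\section{Introduction}

Bracketing numbers measure a class of sets by counting how many pairs of nearly equal sets are needed to enclose each of its members from inside and outside. They are a standard tool for empirical processes \cite{vdVW}. In discrepancy theory the relevant class is the system $\C_d$ of boxes $[0,x)$, $x\in[0,1]^d$. A $\delta$-bracketing cover of $\C_d$ (see Section~\ref{PRE}) turns the supremum defining the star discrepancy into a finite maximum, at the cost of an error $\delta$. The size of the cover therefore enters both the running time of algorithms that estimate the discrepancy \cite{Thi} and probabilistic bounds for it \cite{DGS,GPW}.

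Let $\Nb(\C_d,\delta)$ be the smallest size of such a cover. For fixed $d$, Doerr, Gnewuch, and Srivastav \cite{DGS} obtained an upper bound with leading term $\frac{d^d}{d!}\delta^{-d}$; fully explicit bounds of this type are given in \cite{GPW,Gne24}. Gnewuch \cite{Bra} proved a lower bound with leading term $\delta^{-d}$. In \cite{Gne} he closed the gap in the plane by constructing explicit covers of cardinality $\delta^{-2}+o(\delta^{-2})$, so that
\begin{equation}\label{main}
\Nb(\C_2,\delta)=\delta^{-2}+o(\delta^{-2})\qquad\text{as }\delta\to0 .
\end{equation}
He divides the square into sectors and the sectors into stripes, fills each stripe recursively, and expands the resulting counts asymptotically. He also conjectured the analogue of (\ref{main}) for all $d$.

Suzuki \cite{Suz} recently proved this conjecture with two different constructions. One uses shells in logarithmic coordinates. The other \cite[Sect.~4]{Suz} is the simplest earlier proof of (\ref{main}) known to us, and the closest to ours. It covers the boundary region by $d$ extra brackets and cuts $[\delta,1]^d$ into $K^d$ cubes of side $\ell=(1-\delta)/K$. The $j$th side of the cube with upper corner $q$ is then cut into
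\begin{equation}\label{suzuki}
\Big\lceil \frac{d\ell}{\delta}\prod_{i\ne j}q_i\Big\rceil
\end{equation}
equal parts. To count the pieces, one bounds the ceilings, separates the coordinates by H\"older's inequality (if $d\ge3$), and estimates a Riemann sum. Finally $K$ is chosen to balance the rounding error against the error of the Riemann sum.

In this paper we show that the rounding can be avoided altogether. We keep Suzuki's idea of giving each cell of a coarse grid its own product grid, and his telescoping estimate for the weights. The new observation is arithmetic: if the coarse grid starts at the origin and has mesh $1/m$, and if $\delta=d/m^d$, then the expression inside (\ref{suzuki}) is a product of integers. All these covers are then rescaled parts of one tiling that does not depend on $\delta$, and their cardinality is given by an exact formula. In the plane we obtain explicit covers $\B_\delta$ with
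\[
\delta^{-2}\le \Nb(\C_2,\delta)\le|\B_\delta|\le\delta^{-2}\big(1+\sqrt{2\delta}\,\big)^4
\qquad\text{for all }\delta\in(0,1].
\]
The first inequality is due to Suzuki, and we include its short proof. The proof of the upper bound is contained in Section~\ref{PLANE}, and Section~\ref{HIGH} repeats it in arbitrary dimension. No result from the literature is used in the proofs.

\section{Preliminaries}\label{PRE}

For $x\in[0,\infty)^d$ put $V_x:=x_1\cdots x_d$. If $x\le y$ coordinatewise, the box $[x,y]:=\prod_{j}[x_j,y_j]$ has the \emph{weight}
\[
W([x,y]):=V_y-V_x .
\]
Dividing all coordinates by $m>0$ divides every weight by $m^d$.

Let $\delta\in(0,1]$. A \emph{$\delta$-bracket} is a box $[x,y]\subseteq[0,1]^d$ of weight at most $\delta$. A \emph{$\delta$-bracketing cover} of $\C_d$ is a finite set of $\delta$-brackets with union $[0,1]^d$, and the \emph{bracketing number} $\Nb(\C_d,\delta)$ is the least cardinality of such a cover. As in \cite{Gne}, a point $z$ stands here for the anchored box $[0,z)$. Thus $z\in[x,y]$ gives $[0,x)\subseteq[0,z)\subseteq[0,y)$, and the weight is the volume of $[0,y)\setminus[0,x)$.

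The following lemma is needed only to see that our covers are asymptotically minimal. The statement and the argument are Suzuki's \cite[Sect.~3.1]{Suz}, who uses a measure from \cite{GWW} in place of the change of variables below.

\begin{lemma}\label{lower}
For all $d\in\N$ and $\delta\in(0,1]$ we have $\Nb(\C_d,\delta)\ge\delta^{-d}$.
\end{lemma}

\begin{proof}
The map $z\mapsto(z_1^d,\dots,z_d^d)$ sends $[0,1]^d$ onto itself and a $\delta$-bracket $[x,y]$ onto a box of volume $v=\prod_j(y_j^d-x_j^d)$. So it suffices to show $v\le\delta^d$. If $V_y=0$, then $v=0$. Otherwise put $r_j:=(x_j/y_j)^d\in[0,1]$. The inequality of arithmetic and geometric means gives
\[
\frac{V_x+v^{1/d}}{V_y}
=\prod_{j=1}^d r_j^{1/d}+\prod_{j=1}^d(1-r_j)^{1/d}
\le\frac1d\sum_{j=1}^d r_j+\frac1d\sum_{j=1}^d(1-r_j)=1 .
\]
Hence $v^{1/d}\le V_y-V_x\le\delta$.
\end{proof}

\section{The Construction in the Plane}\label{PLANE}

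We begin with the geometric idea, which serves only as motivation. A small rectangle of width $u$ and height $v$ near the point $(i,j)$ has weight about $ju+iv$. Among such rectangles of weight $2$, the area is largest for $u=1/j$ and $v=1/i$; compare the maximum volume criterion in \cite[Lemma~2.1]{Gne}. If $i$ and $j$ are integers, rectangles of exactly this shape fill a unit square without remainder.

The construction is as follows. For all $i,j\in\N$,
\begin{center}
\emph{cut the square $[i-1,i]\times[j-1,j]$ into $j$ equal columns and $i$ equal rows.}
\end{center}
We call the resulting rectangles \emph{tiles}; see Figure~\ref{fig}. Given $\delta$, put $m:=\lceil\sqrt{2/\delta}\,\rceil$, and let $\B_\delta$ consist of the tiles in $[0,m]^2$, with all coordinates divided by $m$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.5]
\foreach \i in {1,...,4}{
  \foreach \j in {1,...,4}{
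    \foreach \a in {1,...,\j}{
      \draw[gray] ({\i-1+\a/\j},{\j-1}) -- ({\i-1+\a/\j},{\j});}
    \foreach \b in {1,...,\i}{
      \draw[gray] ({\i-1},{\j-1+\b/\i}) -- ({\i},{\j-1+\b/\i});}
  }
}
\draw[very thick,step=1] (0,0) grid (4,4);
\foreach \t in {0,...,4}{
  \node[below] at (\t,0) {\small $\t$};
  \node[left] at (0,\t) {\small $\t$};}
\end{tikzpicture}
\caption{\label{fig}The $100$ tiles in $[0,4]^2$. After rescaling they form $\B_\delta$ for $\delta=1/8$.}
\end{center}
\end{figure}

\begin{theorem}\label{plane}
For every $\delta\in(0,1]$ the set $\B_\delta$ is a $\delta$-bracketing cover of $\C_2$, and
\[
|\B_\delta|=\Big(\frac{m(m+1)}{2}\Big)^2\le\delta^{-2}\big(1+\sqrt{2\delta}\,\big)^4 .
\]
Consequently, both $|\B_\delta|$ and $\Nb(\C_2,\delta)$ are $\delta^{-2}+O(\delta^{-3/2})$.
\end{theorem}

\begin{proof}
A tile $[x,y]$ of the square $[i-1,i]\times[j-1,j]$ has weight
\[
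y_1y_2-x_1x_2=(y_1-x_1)\,y_2+x_1\,(y_2-x_2)\le\frac1j\cdot j+i\cdot\frac1i=2 .
\]
The rescaled tiles thus have weight at most $2/m^2\le\delta$, and they cover $[0,1]^2$. Since $m+1\le\sqrt{2/\delta}+2$, their number is
\[
\sum_{i,j=1}^m ij=\Big(\frac{m(m+1)}2\Big)^2
\le\frac14\big(\sqrt{2/\delta}+2\big)^4=\delta^{-2}\big(1+\sqrt{2\delta}\,\big)^4 .
\]
The last assertion follows from Lemma~\ref{lower}.
\end{proof}

\section{Extension to Arbitrary Dimension}\label{HIGH}

Let $d\ge2$. For every $k\in\N^d$, cut the $j$th side of the unit cube with upper corner $k$ into
\[
n_j:=\prod_{i\ne j}k_i
\]
equal parts, $j=1,\dots,d$. The cells of the resulting product grid are the tiles of this cube. Put $m:=\lceil(d/\delta)^{1/d}\rceil$, and let $\B^{(d)}_\delta$ consist of the tiles in $[0,m]^d$, with all coordinates divided by $m$. For $d=2$ this is $\B_\delta$.

\begin{theorem}\label{high}
For every $d\ge2$ and $\delta\in(0,1]$ the set $\B^{(d)}_\delta$ is a $\delta$-bracketing cover of $\C_d$, and
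\[
|\B^{(d)}_\delta|=\Big(\sum_{r=1}^m r^{d-1}\Big)^d
\le\delta^{-d}\Big(1+2(\delta/d)^{1/d}\Big)^{d^2}.
\]
Consequently, for fixed $d$, both $|\B^{(d)}_\delta|$ and $\Nb(\C_d,\delta)$ are $\delta^{-d}+o(\delta^{-d})$.
\end{theorem}

\begin{proof}
Let $[x,y]$ be a tile of the cube with upper corner $k$. Pass from $x$ to $y$ one coordinate at a time. In step $j$ the $j$th coordinate grows by $1/n_j$, while the product of the other coordinates is at most $n_j$. So each step adds at most $1$ to the product of all coordinates, and $V_y-V_x\le d$. The rescaled tiles thus have weight at most $d/m^d\le\delta$, and they cover $[0,1]^d$.

The cube with upper corner $k$ contains $n_1\cdots n_d=(k_1\cdots k_d)^{d-1}$ tiles. Summing over $k\in\{1,\dots,m\}^d$ gives the formula for $|\B^{(d)}_\delta|$. Since $m+1\le(d/\delta)^{1/d}+2$,
\[
\sum_{r=1}^m r^{d-1}\le\int_0^{m+1}t^{d-1}\,\mathrm{d}t=\frac{(m+1)^d}{d}
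\le\delta^{-1}\Big(1+2(\delta/d)^{1/d}\Big)^{d}.
\]
This proves the upper bound, and Lemma~\ref{lower} gives the last assertion.
\end{proof}

\section{Numerical Comparison and Conclusion}

The part of the tiling that we rescale need not be a square. Let $m_1,m_2\in\N$ satisfy $m_1m_2\ge2/\delta$. Take the tiles in $[0,m_1]\times[0,m_2]$, and divide the two coordinates by $m_1$ and $m_2$, respectively. This divides all weights by $m_1m_2$, so we get a $\delta$-bracketing cover $\B'_\delta$ with
\[
|\B'_\delta|=\frac{m_1(m_1+1)}2\cdot\frac{m_2(m_2+1)}2 .
\]
The table compares $\B_\delta$ and $\B'_\delta$ with Thi\'emard's cover $\mathcal{T}_\delta$ and Gnewuch's cover $\mathcal{R}_\delta$, whose cardinalities are taken from \cite[Sect.~6]{Gne}.

\begin{center}
\begin{tabular}{|r|r|r|r|r|r|}\hline
$\delta$ & 0.1 & 0.05 & 0.01 & 0.001 & 0.0001\\ \hline\hline
$|\mathcal{T}_\delta|$ & 142 & 565 & 13922 & 1386908 & 138635574\\ \hline
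$|\mathcal{R}_\delta|$ & 128 & 490 & 10888 & 1021122 & 100514774\\ \hline
$|\B_\delta|$ & 225 & 784 & 14400 & 1071225 & 103083409\\ \hline
$|\B'_\delta|$ & 150 & 540 & 11550 & 1045500 & 101430000\\
$(m_1,m_2)$ & $(4,5)$ & $(5,8)$ & $(10,20)$ & $(40,50)$ & $(125,160)$\\ \hline
$\delta^{-2}$ & 100 & 400 & 10000 & 1000000 & 100000000\\ \hline
\end{tabular}
\end{center}

For these values of $\delta$ the cover $\mathcal{R}_\delta$ remains the smallest, although $\B'_\delta$ is within one percent of it at $\delta=10^{-4}$.

Theorem~\ref{plane} gives the main result of \cite{Gne}, explicit covers with the optimal leading coefficient, together with an explicit error term. Its relative error $O(\sqrt\delta)$ is of the same order as in \cite{Suz}. For $d\ge3$, Theorem~\ref{high} gives the statement conjectured in \cite{Gne} and first proved in \cite{Suz}. There our relative error is $O_d(\delta^{1/d})$, whereas Suzuki's longer analysis yields $O_d(\sqrt\delta)$ and a better dependence on $d$.

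\end{document}
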